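\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\title{Smooth center and van der Waals transition for charged black holes in 2+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
{\small
A charged black hole in $(2+1)$ dimensions can be made regular by smearing its charge, and the resulting isotherms have van der Waals loops. We show that these loops do not describe a transition between regular black holes, because the small phase is always singular. We then present a polynomial action, with second order field equations, in which such a transition takes place. It couples three dimensional cubic Lovelock gravity to a vortex and to an electric field. At unit winding number, the metric and the electric field are real analytic at the origin for every mass, charge and cosmological constant. The Area Law and the First Law hold exactly. In an explicit range of couplings, we prove that a first order line ending at a critical point exists if and only if the charge is below a threshold, which we compute. At zero charge we obtain the line in closed form. The transition at fixed charge requires a violation of the null energy condition. A variant of the model has the same transition at fixed potential, with matter that obeys the weak energy condition everywhere.
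}
\end{abstract}

\section{Introduction}

The analogy between black holes and ordinary fluids is at its sharpest in anti-de Sitter space. In four dimensions, small and large charged black holes coexist along a line that ends at a critical point, just as the phases of a van der Waals fluid do \cite{CEJM99,KuM12}. A similar behavior is found when the curvature singularity is replaced by a regular core \cite{NiT11,HKMS25}.

Both regularity and criticality are harder to obtain in $(2+1)$ dimensions. The charged Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ92,MTZ00} has no critical point \cite{GKM12}. Moreover, a finite curvature does not guarantee a regular origin, where a conical or a causal singularity may survive \cite{BHTZ93}. Gaete, Nicolini and Spallucci \cite{GNS20} addressed the two problems by means of a Gaussian charge distribution. They fixed the integration constant so as to remove the conical defect, and found an equation of state of the van der Waals type.

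Regular solutions have also been derived from an action. In nonlinear electrodynamics \cite{CaG00}, a smooth center requires a relation between mass and charge. The electromagnetic quasitopological theories of Bueno \textit{et al.} \cite{BCMV21,BLMV25} allow a smooth center at any mass, but only for one value of the charge. Their generic regular solutions have a degenerate horizon at $r=0$, rather than a center. The same holds for the solutions of Fernandes \cite{Fer25}, which need an infinite tower of Lovelock terms and have the thermodynamics of the neutral BTZ black hole. The result closest to ours is due to Alka\c{c} \cite{Alk26}, who built on \cite{AMU25} to obtain a regular center with free mass and charge in a scalar-vector-tensor theory. There a continuous hair parameter has to be tuned, the invariant $\Box R$ still diverges at the origin, and the thermodynamics is left open.

As for criticality, it has been reported for hairy \cite{BCEMS13} and quantum \cite{CuF25} BTZ black holes, which are singular. One can also design a metric to reproduce the van der Waals equation and read off the source afterwards \cite{RKM14,DeM15}. On the other hand, critical points have recently been excluded for static BTZ-like black holes sourced by nonlinear electrodynamics \cite{NoCrit26}. To our knowledge, a transition between two black holes with a smooth center has not been established in $(2+1)$ dimensions.

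In this paper we construct such black holes and prove that the transition occurs. Two of the ingredients are known. The gravitational sector is the scalar-tensor limit of Lovelock gravity \cite{HKMP20,AOS22,Fer25}, which we truncate at cubic order. The use of a scalar proportional to the polar angle, whose divergent terms balance each other at the origin, comes from \cite{BCMV21}; see also \cite{BHMV26,Bah26} for regular geometries with singular or winding matter in higher dimensions. What is new is that their combination gives an analytic center for all masses and charges, while leaving the Area Law intact. This allows us to determine the phase diagram completely.

Sec.~\ref{sec:appraisal} reexamines the smeared solution and identifies the obstacles to a regular transition. Sec.~\ref{sec:vortex} contains the new solution and its phase structure. Sec.~\ref{sec:wec} presents the variant that respects the weak energy condition, and Sec.~\ref{sec:concl} our conclusions.

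\section{The smeared charge solution: a second look}
\label{sec:appraisal}

Consider the metric
\begin{equation}
ds^2=-f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2d\varphi^2 ,\qquad \varphi\sim\varphi+2\pi ,
\label{metric}
\end{equation}
with a source $T^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_\perp)$. In terms of the pressure $P=-\Lambda/8\pi G$, the Einstein equations are
\begin{equation}
f'=16\pi G\,r\,(P-\rho),\qquad p_r=-\rho,\qquad p_\perp=-(r\rho)' .
\label{einstein}
\end{equation}
The null energy condition is therefore $\rho'\le0$. The origin is a regular point of the plane only if $f(0)=1$.

We assume that the profile $\rho(r)$ depends on the charge, but not on $P$ or on the mass. The temperature $T=f'(r_+)/4\pi$ of a horizon of radius $r_+$ then gives the equation of state $P=P_T(r_+)$, where
\begin{equation}
P_T(r)=\frac{T}{4Gr}+\rho(r)
\label{eos}
\end{equation}
and $v=4Gr_+$ is the specific volume. The slope of an isotherm is
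\begin{equation}
P_T'(r)=\frac{\Theta(r)-T}{4Gr^2},\qquad \Theta(r)\equiv4Gr^2\rho'(r).
\label{slope}
\end{equation}
At positive temperature, an isotherm can thus turn only at a radius where the null energy condition fails.

The model of \cite{GNS20} corresponds to
\begin{equation}
\rho=\frac{q^2}{8\pi^2r^2}\left(1-e^{-r^2/4a^2}\right)^2 .
\end{equation}
Here $\rho'$ has the sign of $1+2\xi-e^{\xi}$, with $\xi=r^2/4a^2$. The density grows up to a radius $r_m$ and decreases afterwards, which explains the loops. All the turning points lie at $r<r_m$, and so do the small black holes, the unstable ones and the critical one.

Now take any horizon with $T>0$ and $r_+\le r_m$. For $r<r_+$ one has $\rho(r)\le\rho(r_+)<P$, so that
\begin{equation}
f(0)=-16\pi G\int_0^{r_+}(P-\rho)\,r\,dr<0 .
\end{equation}
Such a geometry has the causal singularity of the BTZ black hole at $r=0$. The regular black holes of \cite{GNS20} are confined to $r_+>r_m$, where all isotherms decrease. Indeed, the condition $f(0)=1$ uses up the only integration constant in \eqref{einstein}. It leaves one metric for each pair $(P,q)$, whereas coexistence requires two.

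We therefore need field equations that enforce $f(0)=1$ and leave the mass free. Here one meets an obstacle which is specific to three dimensions. For any $k>0$, the replacement
\begin{equation}
f(r)\longrightarrow k^2f(r/k)
\label{scaling}
\end{equation}
is generated by the change of coordinates $(t,r,\varphi)\to(t/k,kr,\varphi/k)$, after which the new angle is given period $2\pi$. The two metrics are locally isometric, so they solve the same local covariant equations, but $f(0)$ has been multiplied by $k^2$. No local equation can then select $f(0)=1$ by itself. A global datum can do so. If the theory contains a phase $\theta\sim\theta+2\pi$, with $\theta=w\varphi$, the map \eqref{scaling} sends the integer $w$ to $kw$. It does not act within a sector of fixed nonzero winding number.

\section{Vortex improved solution}
\label{sec:vortex}

We introduce a complex scalar $\Psi=e^{\sigma+i\theta}$ and write $X=(\nabla\sigma)^2$, $Y=(\nabla\theta)^2$. The theory is built from the polynomial
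\begin{equation}
H(x)=x-\alpha x^2+\beta x^3,\qquad \beta>0,\qquad 0\le\alpha<\sqrt{3\beta}.
\label{H}
\end{equation}
In this range $H'>0$, so that $H$ has a real analytic inverse on the whole real line. We also need
\begin{equation}
K(x)=xH'-H=-\alpha x^2+2\beta x^3,\qquad W(x)=1+2\alpha x-\beta x^2 ,
\end{equation}
which satisfy $K'=xH''$ and $W-2xW'=H'$. The action is $I=I_{\rm g}+I_{\rm m}$, with
\begin{align}
I_{\rm g}&=\frac{1}{16\pi G}\int d^3x\sqrt{-g}\,\Big\{W(X)R-2W'(X)\big[(\Box\sigma)^2-\nabla_\mu\nabla_\nu\sigma\,\nabla^\mu\nabla^\nu\sigma\big]\nonumber\\
&\hspace{4.2cm}-2H'(X)\Box\sigma+2K(X)-2\Lambda\Big\},\label{Ig}\\
I_{\rm m}&=-\int d^3x\sqrt{-g}\,\left\{\frac{K(Y)}{8\pi G}+\frac14Z(Y)F_{\mu\nu}F^{\mu\nu}\right\},\qquad Z(Y)=1+a^2Y .\label{Im}
\end{align}
Eq.~\eqref{Ig} is three dimensional cubic Lovelock gravity in the Horndeski form of \cite{Fer25}. The matter action is minimally coupled and contains only first derivatives. Hence all the field equations are of second order. The length $a>0$ will set the size of the charge. The essential choice is that the same function $K$ appears in the two sectors.

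To derive the field equations we use the proper radial distance $z$ and set
\begin{equation}
ds^2=-N^2dt^2+dz^2+r^2d\varphi^2,\qquad \theta=\varphi,\qquad A_\mu dx^\mu=-\phi\,dt ,
\label{ansatz}
\end{equation}
where $N$, $r$, $\phi$ and $\sigma$ depend on $z$. The ansatz is invariant under time translations and under rotations combined with a shift of $\theta$. It is also invariant under the reflections $(t,A)\to(-t,-A)$ and $(\varphi,\theta)\to(-\varphi,-\theta)$. These are symmetries of the action. Consequently the equation for $\theta$, the spatial Maxwell equations and the off-diagonal gravitational equations hold identically.

Let a dot denote $d/dz$ and let $s=\dot\sigma$. Then $X=s^2$, $Y=1/r^2$ and
\begin{gather}
NrR=-2(Nr)^{\cdot\cdot}+2\dot N\dot r,\qquad Nr\,\Box\sigma=(Nrs)^{\cdot},\nonumber\\
Nr\big[(\Box\sigma)^2-\nabla_\mu\nabla_\nu\sigma\,\nabla^\mu\nabla^\nu\sigma\big]=2s\dot s\,(Nr)^{\cdot}+2s^2\dot N\dot r .
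\end{gather}
After integrating by parts, the terms $W's\dot s\,(Nr)^{\cdot}$ cancel. One is left with $I=(8G)^{-1}\int dt\,dz\,L$, where
\begin{equation}
L=2H'(s^2)\dot N\dot r+\Gamma(s)(Nr)^{\cdot}+2Nr\big[K(s^2)-K(Y)-\Lambda\big]+8\pi G\,\frac{rZ\dot\phi^2}{N}
\label{L}
\end{equation}
and $d\Gamma/ds=-4s^2H''(s^2)$. The equation for $\phi$ is Gauss's law. It fixes the electric field and the energy density of the matter:
\begin{equation}
E=-\frac{\dot\phi}{N}=\frac{q}{2\pi rZ},\qquad \rho=\frac{K(1/r^2)}{8\pi G}+\frac{q^2}{8\pi^2r^2Z}.
\label{gauss}
\end{equation}

The equation for $\sigma$ states that
\begin{equation}
\frac{\partial L}{\partial s}=4s\,H''(s^2)\,(Ns-\dot N)(rs-\dot r)
\label{current}
\end{equation}
is constant. At a regular nondegenerate horizon one has $N=s=\dot r=0$ and $\dot N\neq0$, so the constant is zero. For analytic fields, one of the factors in \eqref{current} must then vanish identically. A nonzero constant $s$ and $s=\dot N/N$ are both incompatible with $s=0$ at the horizon. The choice $s=0$ gives back Einstein gravity, and we exclude it by requiring that $\sigma$ is not constant. We are left with $s=\dot r/r$, namely
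\begin{equation}
\sigma=\ln r+\mathrm{const},\qquad \Psi\propto r\,e^{i\varphi}.
\label{sigma}
\end{equation}

The variation of $N$ gives
\begin{equation}
H'(s^2)\,\ddot r+2s\dot s\,H''(s^2)(\dot r-rs)=r\big[K(s^2)+8\pi G(P-\rho)\big].
\label{eqN}
\end{equation}
The variation of $g_{zz}$ requires the conserved energy of the Lagrangian \eqref{L} to vanish:
\begin{equation}
H'(s^2)\,\dot N\dot r+\frac s2\frac{\partial L}{\partial s}=Nr\big[K(s^2)+8\pi G(P-\rho)\big].
\label{eqz}
\end{equation}
Since $\dot r\ne0$ outside the horizon, the equation for $r$ follows from the derivative of \eqref{eqz} and the other equations. With \eqref{sigma}, the second term drops out of both \eqref{eqN} and \eqref{eqz}. Comparing the two we find $N\ddot r=\dot N\dot r$, and we normalize $t$ so that $N=\dot r$. The metric takes the form \eqref{metric}, with $f=N^2$, $s^2=f/r^2$ and $\ddot r=f'/2$. The only remaining equation is
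\begin{equation}
\big[r^2H(f/r^2)\big]'=16\pi G\,r\,(P-\rho),
\label{master}
\end{equation}
which replaces the first of \eqref{einstein}.

We have derived \eqref{master} for $f>0$, but it is sufficient for either sign of $f$. In ingoing Eddington-Finkelstein coordinates the field equations are polynomials in $f$, $f'$ and $f''$. If the derivatives are eliminated by means of \eqref{master}, they become rational functions of $f$, with powers of $H'$ in the denominator. They vanish for all $f>0$, and hence identically.

Because $[r^2H(1/r^2)]'=-2rK(1/r^2)$, Eq.~\eqref{master} can be integrated at once. The solution is
\begin{gather}
f(r)=r^2\,H^{-1}\!\left(H\!\left(\frac1{r^2}\right)+\frac{J(r)}{r^2}\right),\label{solution}\\
J(r)=-8GM-\Lambda r^2-Q\ln\left(1+\frac{r^2}{a^2}\right),\qquad Q\equiv\frac{Gq^2}{\pi},\label{J}
\end{gather}
where $M$ is an integration constant. The logarithm is the same as in the metric of Cataldo and Garc\'{\i}a \cite{CaG00}. The electric field and its potential are
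\begin{equation}
E=\frac{q}{2\pi}\,\frac{r}{r^2+a^2},\qquad \phi=-\frac{q}{4\pi}\ln\left(1+\frac{r^2}{a^2}\right).
\label{field}
\end{equation}

We now show that the geometry is regular for all real $M$, $q$ and $\Lambda$. For $r>0$ the function \eqref{solution} is analytic, since $H^{-1}$ is. To include the origin, we note that $f$ is the only real root of
\begin{equation}
\beta(f^3-1)-\alpha r^2(f^2-1)+r^4(f-1)=r^4J(r).
\label{cubic}
\end{equation}
The coefficients are analytic in $r^2$. At $r=0$ the mass, the charge and the cosmological constant all disappear, and $f=1$ is a simple root. By the implicit function theorem, $f$ is analytic in $r^2$ near the origin, with
\begin{equation}
f=1-\frac{8GM}{3\beta}\,r^4+O(r^6).
\label{core}
\end{equation}
In Cartesian coordinates $\mathbf x=(r\cos\varphi,r\sin\varphi)$ the metric reads
\begin{equation}
ds^2=-f\,dt^2+d\mathbf x^2+\frac{1-f}{r^2f}\,(\mathbf x\cdot d\mathbf x)^2 ,
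\end{equation}
which is analytic and nondegenerate at $\mathbf x=0$. There is no conical defect, and all curvature invariants are finite, including those with any number of derivatives. The potential \eqref{field} and the field $\Psi\propto x^1+ix^2$ are analytic too.

At large distance we recover the charged BTZ profile with renormalized constants,
\begin{equation}
f=\lambda r^2+\frac{1-8GM-Q\ln(r^2/a^2)}{H'(\lambda)}+o(1),\qquad H(\lambda)=-\Lambda .
\end{equation}
For $M=q=\Lambda=0$ the solution is exactly Minkowski space. The constant $M$ cannot be absorbed into the scale of the logarithm, since that scale is a coupling and $M$ can be read from \eqref{core}.

The cubic is the lowest degree for which the mechanism works. A linear $H$ gives $f(0)=1-8GM$. A quadratic $H$ does not map onto the real line, so that \eqref{solution} ceases to exist at finite radius for a range of masses. For winding number $w$, the map \eqref{scaling} gives $f(0)=w^2$. Regularity is thus decided by the discrete choice $w=\pm1$.

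To locate the horizons we write \eqref{solution} as $r^2H(f/r^2)=8G\,[\mathcal M(r)-M]$, where
\begin{equation}
\mathcal M(r)=\pi Pr^2+\frac1{8G}\left[1-\frac{\alpha}{r^2}+\frac{\beta}{r^4}-Q\ln\left(1+\frac{r^2}{a^2}\right)\right]
\label{massfn}
\end{equation}
obeys $\mathcal M'=2\pi r(P-\rho)$. The sign of $f$ is that of $\mathcal M-M$. From now on we take $P>0$, so that $\mathcal M\to+\infty$ both at $r=0$ and at infinity. The solution is a black hole for $M>\min\mathcal M$, an extremal black hole for $M=\min\mathcal M$, and a horizonless geometry otherwise. At a horizon the left hand side of \eqref{master} reduces to $f'$, since $H(0)=0$ and $H'(0)=1$. The temperature is then $T=4Gr_+[P-\rho(r_+)]$, and Eqs.~\eqref{eos} and \eqref{slope} remain valid.

Energy and entropy follow from the surface terms of the reduced action \cite{ReT74}; the vacuum case is treated in \cite{Ozs26}. Set $g_{tt}=-n^2f$ and $g_{rr}=1/f$, and keep \eqref{sigma}. At fixed charge, Eq.~\eqref{L} becomes, up to surface terms,
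\begin{equation}
I=\int dt\,dr\;n\,\mu',\qquad \mu\equiv\mathcal M(r)-\frac{r^2}{8G}H(f/r^2).
\end{equation}
On shell $n=1$ and $\mu=M$. The surface term at infinity has variation $\delta\mu=\delta M$, so $M$ is the energy conjugate to $t$. It is defined up to a function of $q$, which plays no role at fixed charge. At the horizon $\delta f=-4\pi T\,\delta r_+$, so that $\delta\mu=T\,\delta(\pi r_+/2G)$. The entropy is therefore one quarter of the horizon length in units of $G$. Differentiating $M=\mathcal M(r_+)$ we obtain
\begin{equation}
dM=T\,dS+V\,dP+\phi(r_+)\,dq,\qquad S=\frac{\pi r_+}{2G},\qquad V=\pi r_+^2 .
\label{firstlaw}
\end{equation}
The three variations are independent, and each of them connects regular geometries.

We turn to the phase structure at fixed charge. The equation of state is
\begin{equation}
P=\frac{T}{4Gr_+}+\frac1{8\pi G}\left(\frac{Q}{r_+^2+a^2}-\frac{\alpha}{r_+^4}+\frac{2\beta}{r_+^6}\right).
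\label{eosvortex}
\end{equation}
The vortex supplies an attraction and a repulsive core. At given $T>0$ and $P>0$, the horizons are the stationary points of
\begin{equation}
\mathcal F(r)=\mathcal M(r)-\frac{\pi Tr}{2G},\qquad \mathcal F'=2\pi r\,\big[P-P_T(r)\big],
\label{landau}
\end{equation}
and the value of $\mathcal F$ there is the Gibbs free energy. The stable phase is the global minimum of $\mathcal F$. Such a minimum is always an event horizon, rather than an inner one. Indeed, $\mathcal F(r)\ge\mathcal F(r_+)$ implies $\mathcal M(r)>\mathcal M(r_+)$, and hence $f>0$, for all $r>r_+$.

The phase diagram follows from three properties:
\begin{itemize}
\item[(i)] $\rho$ is rational, behaves as a positive multiple of $r^{-6}$ at the origin, and is $O(r^{-2})$ at infinity;
\item[(ii)] for each $T>0$, the equation $\Theta(r)=T$ has at most two positive roots, counted with multiplicity;
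\item[(iii)] $\Theta$ is positive somewhere.
\end{itemize}
We first derive their consequences, and then determine when they hold.

By (i), $\Theta$ tends to $-\infty$ at the origin and to zero at infinity. By (iii), it has a positive maximum $T_c$. By (ii), the maximum is reached at a single radius $r_c$, and $\Theta''(r_c)<0$. For $T\ge T_c$ the isotherms decrease strictly from $+\infty$ to zero. There is then one black hole at each pressure, and the critical pressure $P_c=P_{T_c}(r_c)$ is positive.

For $0<T<T_c$ there are exactly two turning points, $r_1<r_c<r_2$. The isotherm falls to a value $P_1$, rises to a value $P_2$ and then falls to zero, so that $P_2>0$. For $\max(P_1,0)<P<P_2$ the function $\mathcal F$ has exactly two local minima, $r_s<r_1$ and $r_l>r_2$. Their free energies differ by
\begin{equation}
\Delta=\mathcal F(r_l)-\mathcal F(r_s)=2\pi\int_{r_s}^{r_l}(P-P_T)\,r\,dr,\qquad \frac{\partial\Delta}{\partial P}=\pi(r_l^2-r_s^2)>0 .
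\end{equation}
The integral is positive at $P=P_2$. If $P_1>0$, it is negative at $P=P_1$. If $P_1\le0$, let $P\to0^+$. Then $\mathcal F(r_s)$ stays bounded, while $\mathcal F(r_l)=\min_{r\ge r_2}\mathcal F\to-\infty$ because of the term $-\pi Tr/2G$. In both cases $\Delta$ vanishes at exactly one positive pressure. There the stable horizon jumps between $r_s$ and $r_l$, with latent heat $\pi T(r_l-r_s)/2G$.

We have thus obtained a single first order line, defined for all $0<T<T_c$. Near its end point, Eq.~\eqref{slope} gives
\begin{equation}
P_T(r)-P_c=\frac{T-T_c}{4Gr}+\frac{\Theta''(r_c)}{24Gr_c^2}\,(r-r_c)^3+O\big((r-r_c)^4\big).
\end{equation}
This is the van der Waals normal form. Together with $C_V=0$, it yields the mean field exponents $(0,\frac12,1,3)$, as in \cite{KuM12}.

Property (i) is evident from \eqref{eosvortex}. For the other two we choose the couplings in the range
\begin{equation}
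0<\alpha<\sqrt{3\beta},\qquad 2\alpha a^2\le3\beta ,
\end{equation}
and compute
\begin{equation}
\pi\Theta=\frac{2\alpha}{r^3}-\frac{6\beta}{r^5}-\frac{Qr^3}{(r^2+a^2)^2}.
\label{theta}
\end{equation}
The equation $\Theta=T$ is equivalent to
\begin{multline}
\pi Tr^5(r^2+a^2)^2+Qr^8-2\alpha r^6\\
+(6\beta-4\alpha a^2)r^4+2a^2(6\beta-\alpha a^2)r^2+6\beta a^4=0 .
\end{multline}
Only the coefficient of $r^6$ is negative, so (ii) follows from Descartes' rule of signs. Finally, Eq.~\eqref{theta} shows that (iii) is equivalent to
\begin{equation}
\frac{Gq^2}{\pi}<Q_*\equiv\max_{u>0}\,\frac{2\alpha(u-b)(u+a^2)^2}{u^4},\qquad b\equiv\frac{3\beta}{\alpha}.
\label{threshold}
\end{equation}
The maximum lies at the positive root of $u^2+(3a^2-2b)u-4a^2b=0$. The threshold exceeds $\alpha^2/6\beta$ and tends to this value as $a\to0$. If \eqref{threshold} fails, then $\Theta\le0$ and all isotherms are monotonic. We conclude that \emph{the regular black holes \eqref{solution} undergo a van der Waals transition if and only if $Gq^2/\pi<Q_*$.}

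At zero charge the whole diagram can be written in closed form, as happens for the four dimensional Reissner-Nordstr\"om-AdS black hole \cite{SpS13}. The maximum of \eqref{theta} gives
\begin{equation}
r_c^2=\frac{5\beta}{\alpha},\qquad T_c=\frac{4\alpha}{5\pi r_c^3},\qquad P_c=\frac{\alpha}{8\pi Gr_c^4},\qquad \frac{P_cv_c}{T_c}=\frac58 .
\end{equation}
In the variables $\nu=r/r_c$, $p=P/P_c$ and $\tau=T/T_c$, the couplings drop out of the equation of state,
\begin{equation}
p=\frac{8\tau}{5\nu}-\frac1{\nu^4}+\frac{2}{5\nu^6}.
\end{equation}
Up to an additive constant and a positive factor, $\mathcal F$ equals the left hand side of
\begin{equation}
5p\nu^2-16\tau\nu-\frac5{\nu^2}+\frac1{\nu^4}
=\frac{(1-c\nu+y\nu^2)^2\,\big[(1+c\nu)^2+y\nu^2\big]}{\nu^4}-C .
\label{square}
\end{equation}
Expanding the right hand side, one finds that \eqref{square} is an identity in $\nu$ when
\begin{equation}
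2c^2=5+3y,\qquad 5p=y^2(c^2+y),\qquad 8\tau=c^3y,\qquad C=c^4-c^2y+3y^2 .
\end{equation}
For $0<y<1$ and $c>0$, the two roots of $1-c\nu+y\nu^2$ are positive and are both global minima. The coexistence line and the radii of the two phases are therefore
\begin{equation}
p=\frac{y^2(1+y)}{2},\qquad \tau=y\left(\frac{5+3y}{8}\right)^{3/2},\qquad
\frac1{\nu_{s,l}}=\sqrt{\frac{5+3y}{8}}\pm\sqrt{\frac{5(1-y)}{8}} .
\end{equation}
The line starts at $p=\tau=0$ for $y\to0$ and reaches the critical point at $y=1$.

\section{Energy condition preserving solution}
\label{sec:wec}

The stress tensor of the matter action \eqref{Im} has $p_r=-\rho$ and is conserved, so that $p_\perp=-(r\rho)'$ as in \eqref{einstein}. Property (iii) then says that the null energy condition fails somewhere. By \eqref{slope}, no other choice of $H$ or $Z$ can avoid this at fixed charge. At fixed potential, however, the charge varies along an isotherm and the argument does not apply. Critical points in this ensemble are familiar from higher dimensional models with a field dependent gauge coupling \cite{DGR11}.

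Accordingly, we remove the attractive term and change the dielectric function:
\begin{equation}
\alpha=0,\qquad Z(Y)=\frac{(1+a^2Y)^3}{a^2Y\,(1+3a^2Y)} .
\end{equation}
The form of $Z$ was not used in deriving \eqref{gauss} and \eqref{master}. The energy density is now
\begin{equation}
\rho=\frac{\beta}{4\pi Gr^6}+\frac{q^2}{8\pi^2}\left[\frac{a^2}{(r^2+a^2)^2}+\frac{2a^4}{(r^2+a^2)^3}\right].
\end{equation}
It is positive and decreasing, so the matter obeys the weak energy condition at all $r>0$. The price is that the Coulomb tail is screened. The potential that vanishes at infinity is
\begin{equation}
\phi=\frac{q}{4\pi}\,\chi(r),\qquad \chi(r)=\frac{a^2(r^2+2a^2)}{(r^2+a^2)^2},
\end{equation}
and the metric is \eqref{solution} with $J=-8GM-\Lambda r^2+Q\chi$. This is again analytic in $r^2$, so the proof of regularity is unchanged. The First Law \eqref{firstlaw} holds with
\begin{equation}
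\mathcal M(r)=\pi Pr^2+\frac1{8G}\left(1+\frac\beta{r^4}\right)+\frac{q^2}{8\pi}\,\chi(r).
\end{equation}

At fixed horizon potential $\Phi$, we have to minimize $\mathcal M-TS-\Phi q$ over both $q$ and $r$. The first minimization gives $q=4\pi\Phi/\chi$ and contributes $-2\pi\Phi^2/\chi$. Since $1/\chi=r^2/a^2+a^2/(r^2+2a^2)$, the resulting function of $r$ obeys
\begin{equation}
\mathcal F'=2\pi r\left[\tilde P-\frac{T}{4Gr}-\tilde\rho(r)\right],
\end{equation}
where
\begin{equation}
\tilde P=P-\frac{2\Phi^2}{a^2},\qquad \tilde\rho=\frac{\beta}{4\pi Gr^6}-\frac{2a^2\Phi^2}{(r^2+2a^2)^2}.
\end{equation}
This has the form \eqref{landau}, and it has a global minimum for $\tilde P>0$. The minimum is an event horizon by the same argument as before, applied at its own value of $q$. The attraction now comes from the ensemble rather than from the source.

It remains to check the three properties for $\tilde\rho$. Property (i) is evident. The function
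\begin{equation}
\tilde\Theta=4Gr^2\tilde\rho\,'=\frac{32Ga^2\Phi^2r^3}{(r^2+2a^2)^3}-\frac{6\beta}{\pi r^5}
\end{equation}
is positive at large $r$ whenever $\Phi\ne0$, which is (iii). The equation $\tilde\Theta=T$ reads
\begin{equation}
(\pi Tr^5+6\beta)(r^2+2a^2)^3-32\pi Ga^2\Phi^2r^8=0 .
\end{equation}
It has a single negative coefficient, which gives (ii). Therefore, \emph{for every nonzero potential, small and large regular black holes coexist along a first order line that ends at a mean field critical point.}

\section{Conclusions}
\label{sec:concl}

We have asked whether a van der Waals transition can connect two regular black holes in $(2+1)$ dimensions. For a smeared charge in Einstein gravity it cannot, since removing the conical defect fixes the mass and excludes the small phase.

The answer becomes positive when cubic Lovelock gravity is coupled to a vortex. The center is then analytic for all masses, charges and cosmological constants. In contrast with earlier constructions, we need neither a special value of the electric charge \cite{BCMV21}, nor an infinite tower of corrections \cite{Fer25}, nor a tuned hair parameter \cite{Alk26}. The mass is a free thermodynamic variable and the Area Law is exact. We have determined for which charges the transition occurs, solved the neutral coexistence line, and shown that at fixed potential the matter can respect the weak energy condition.

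The construction has some limits. The cubic couplings of $\sigma$ and $\theta$ must be equal, which amounts to fixing the period of $\theta$. This is a single condition on the action, and Eq.~\eqref{scaling} shows that some global input of this kind is unavoidable. Although the metric, the gauge field and $\Psi$ are analytic, the quantities $X$ and $Y$ diverge where $\Psi$ vanishes, so the field equations are imposed for $r>0$, as in \cite{BCMV21,Alk26}. Our statements about energy conditions refer to $I_{\rm m}$, with $\sigma$ counted as part of the gravitational sector. The phase diagrams compare only the static black holes with the scalar profile \eqref{sigma}. They leave out the horizonless solutions, whose mass is not bounded below. Finally, we have not studied dynamical stability, either of the exterior or of the Cauchy horizon.

\end{document}
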